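\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\numberwithin{equation}{section}

\newcommand{\bc}{\mathbb C}
\newcommand{\bn}{\mathbb N}
\newcommand{\bt}{\mathbb T}
\newcommand{\bz}{\mathbb Z}
\newcommand{\cd}{\mathcal D}
\newcommand{\cs}{\mathcal S}
\newcommand{\La}{\Lambda}
\newcommand{\vt}{\vartheta}
\newcommand{\comb}{\dashv}
\DeclareMathOperator{\vol}{vol}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\begin{document}

\title[Condensation on comb graphs]
{A short proof of Bose--Einstein condensation on comb graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self--contained proof of the theorem of Fidaleo, Guido and Isola on the pure hopping model on the comb graphs $\bz^d\comb\bz$, $d\geq3$: the adjacency operator is transient, the finite volume two--point functions converge to a limit with a prescribed amount of condensate, and the densities converge to the critical one. One operator inequality, obtained by convexity, takes the place of the secular equation, of the perturbed resolvent formula and of the asymptotics of lattice Green functions. The test vectors only have to be summable along the base graph, instead of rapidly decreasing.
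\end{abstract}

\maketitle

\section{Introduction}

This note concerns the thermodynamic limit of free Bosons on the comb graph $G^d=\bz^d\comb\bz$, which is obtained by attaching a copy of $\bz$, the fibre, to each vertex of the base $\bz^d$. The one particle Hamiltonian is the {\it pure hopping} one,
\[
H:=\|A\|I-A\,,
\]
$A$ being the adjacency operator of the graph.

Burioni, Cassi, Rasetti, Sodano and Vezzani \cite{BCRSV} showed that on $\bz\comb\bz$ the lowest part of the spectrum of $H$ carries no density of states, so that the critical density is finite. Fidaleo, Guido and Isola \cite{FGI} found that locally normal states with Bose--Einstein condensation nevertheless require $d\geq3$. Their main theorem \cite[Theorem 10.14]{FGI} describes that case. The operator $A$ is transient. If the chemical potentials vanish like the inverse volume of the {\it base}, the two--point functions converge, and the limit contains a condensate shaped by a generalized Perron--Frobenius vector. The mean density tends to the critical one, whatever the amount of condensate. Fidaleo \cite{F} came back to these combs in a wider study of transient networks, and the factor decomposition of the condensed states is due to Kanda \cite{K}.

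The proof in \cite{FGI} regards the comb as a perturbation of the disjoint union of its fibres. It goes through the following steps:
\begin{itemize}
\item a secular equation and a formula for the perturbed resolvent;
\item the computation of the Green function of a finite chain and of the finite volume Perron--Frobenius vectors;
\item a splitting of the Green function of the discrete torus into three terms, each with its own asymptotic analysis;
\item the resummation over the base, and the identification of the limit by means of the infinite volume resolvent formula.
\end{itemize}
The tools of \cite{F} again include the resolvent formula, named there after Krein, and the finite volume Perron--Frobenius vectors.

Here we prove the whole theorem without these steps. A Fourier transform along the base turns $H$ into a family of operators $K(\vt)$ on one fibre. All of them lie on a single segment, with one endpoint positive and the other bounded below by a positive constant. This gives
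\[
K(\vt)\geq\kappa|\vt|^2I
\]
for some $\kappa>0$. Unlike a formula for the resolvent, such an inequality passes to finite volume by restriction. It yields the transience, the limit of the nonzero modes by dominated convergence, and the bound needed for the density. The zero mode is handled by a one--line identity, which also gives the coefficient of the condensate. Only the Fourier transform, the spectral theorem and the Weierstrass theorem are used.

Several ingredients come from elsewhere. The Fourier transform along the base, and the observation that each momentum contributes at most one eigenvalue to the hidden spectrum, appear for $d=1$ in \cite[Section IV]{BCRSV}. Separating the zero mode is the classical way to treat the free Bose gas, cf.\ \cite[Section 5.2.5]{BR2}. The comparison of the Bose function with $(\beta h)^{-1}$ and the polynomial approximation of traces are as in \cite{FGI}. Formula \eqref{squares} is an instance of the ground state representation, quadratic lower bounds for the lowest band of a periodic Schr\"odinger operator are found in \cite{KS}, and Lemma \ref{zero} imitates the usual proof of von Neumann's mean ergodic theorem.

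The main result is Theorem \ref{main}. After its proof we also recover, in a few lines, two companion results of \cite{FGI}: the divergence for $d\leq2$, and the KMS property of the limit states.

\section{Preliminaries}

We keep the setting of \cite[Section 10]{FGI}. Scalar products are linear in the second variable, and $[-n,n]$ denotes an interval of integers. On $\ell^2(G^d)=\ell^2(\bz^d)\otimes\ell^2(\bz)$ we have
\[
A=I\otimes A_{\bz}+A_{\bz^d}\otimes P_0\,,
\]
where $P_0$ is the projection onto $\bc\delta_0$. For $n\geq1$ put $L:=2n+1$, let $X_n=(\bz_L)^d$ be the discrete torus, of volume $L^d$, and let $Y_n$ be the chain $[-n,n]$. The finite comb $\La_n=X_n\comb Y_n$ has adjacency operator and Hamiltonian
\[
A_{\La_n}=I\otimes A_{Y_n}+A_{X_n}\otimes P_0\,,\qquad
H_n=(\|A\|-\mu_n)I-A_{\La_n}\,.
\]
As in \cite{FGI}, the chemical potentials are always in the {\it condensation regime}
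\[
\mu_n<0\,,\qquad\mu_n\to0\,.
\]
The vertices of $\La_n$ are identified with $[-n,n]^{d+1}$, and functions of $H_n$ are extended by zero to $\ell^2(G^d)$.\footnote{One may instead extend $A_{\La_n}$ by zero before applying the functional calculus. This adds to $(e^{\beta H_n}-I)^{-1}$ a bounded multiple of the projection onto $\ell^2(\La_n)^\perp$, which tends strongly to zero.}

Fix $\beta>0$ and let $f(h):=(e^{\beta h}-1)^{-1}$. This function is positive and decreasing on $(0,+\infty)$, where it satisfies
\begin{equation}\label{bose}
\frac1{\beta h}-\frac12\leq f(h)\leq\frac1{\beta h}\,.
\end{equation}
The Gibbs state on $\La_n$ has two--point function $\langle\eta,f(H_n)\xi\rangle$ and density $\tau_{\La_n}(f(H_n))$, where $\tau_{\La_n}$ is the normalized trace on $\ell^2(\La_n)$.

In infinite volume $f(H)$ is unbounded, and $\langle\eta,f(H)\xi\rangle$ stands for the form $\langle f(H)^{1/2}\eta,f(H)^{1/2}\xi\rangle$. The trace $\tau$ and the density of states $dN_H$ are given, for continuous $\varphi$, by
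\begin{equation}\label{trace}
\tau(\varphi(H))=\int\varphi\,dN_H=\lim_n\frac1{L^{d+1}}\sum_{y\in\La_n}\langle\delta_y,\varphi(H)\delta_y\rangle\,;
\end{equation}
the limit exists by Lemma \ref{ids} below. The {\it critical density} is $\tau(f(H)):=\int f\,dN_H$. The operator $A$ is {\it transient} if $\langle\delta_y,H^{-1}\delta_y\rangle$ is finite, that is $\delta_y\in\cd(H^{-1/2})$, for every vertex $y$, and {\it recurrent} if these quantities are infinite.

For $\xi\in\ell^2(G^d)$ and $x\in\bz^d$, let $\xi_x\in\ell^2(\bz)$ be the restriction of $\xi$ to the fibre over $x$. The test space $\cs_0$ of \cite{FGI} consists of those $\xi$ for which $\|\xi_x\|$ decreases rapidly in $x$. We work with the larger space
\[
\cs_1:=\Big\{\xi:\ \|\xi\|_1:=\sum_{x\in\bz^d}\|\xi_x\|<+\infty\Big\}\,.
\]

\section{The Hamiltonian of the comb graph}

Let $\bt^d=[-\pi,\pi)^d$, with normalized Lebesgue measure $m$, and write $|\vt|:=\max_i|\vt_i|$. The function $|\vt|^{-2}$ is integrable exactly when $d\geq3$. Set
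\[
\lambda:=2\sqrt{d^2+1}>2\,,\qquad q:=\sqrt{d^2+1}-d\in(0,1)\,,
\]
so that $q+q^{-1}=\lambda$ and $2q=\lambda-2d$. Let $w\in\ell^2(\bz)$ be the positive unit vector proportional to $j\mapsto q^{|j|}$.

The Fourier transform $\hat\xi(\vt):=\sum_xe^{-ix\cdot\vt}\xi_x$ is a unitary operator from $\ell^2(G^d)$ onto $L^2(\bt^d,m;\ell^2(\bz))$. It turns $\lambda I-A$ into the multiplication by
\[
K(\vt):=\lambda I-A_\bz-2\Big(\sum_{i=1}^d\cos\vt_i\Big)P_0\,.
\]

\begin{Lemma}\label{key}
The following hold.
\begin{itemize}
\item[$(i)$] $K(0)\geq0$, and $\ker K(0)=\bc w$.
\item[$(ii)$] $K(\vt)\geq\kappa|\vt|^2I$ for $\vt\in\bt^d$, where $\kappa:=(\lambda-2)/(\pi^2d)$.
\item[$(iii)$] $\|A\|=\lambda$. Hence $H$ corresponds to the multiplication by $K(\vt)$.
\end{itemize}
\end{Lemma}

\begin{proof}
$(i)$ Both claims follow from the identity
\begin{equation}\label{squares}
\langle\phi,K(0)\phi\rangle=\frac1q\sum_{j\geq0}
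\Big(|\phi(j+1)-q\phi(j)|^2+|\phi(-j-1)-q\phi(-j)|^2\Big)\,,
\end{equation}
which is checked by expanding the squares.

$(ii)$ Put $t:=\frac1d\sum_i\sin^2(\vt_i/2)$, so that $|\vt|^2/(\pi^2d)\leq t\leq1$. By $(i)$ and $\|A_\bz\|=2$,
\[
K(\vt)=(1-t)K(0)+t\,(\lambda I-A_\bz+2dP_0)\geq t(\lambda-2)I\,.
\]

$(iii)$ The family $K(\vt)$ is positive and norm continuous, and $K(0)w=0$. Hence $\min\sigma(\lambda I-A)=0$. Since $A$ has nonnegative entries, $\|A\|=\max\sigma(A)=\lambda$.
\end{proof}

The equation $K(0)w=0$ says that $v(x,j):=w(j)$ solves $Av=\|A\|v$ pointwise. It also says that $w$ is the normalization of $(\lambda I-A_\bz)^{-1}\delta_0$. Thus $v$ is precisely the generalized Perron--Frobenius vector used in \cite{FGI}. For $\xi\in\cs_1$ we have
\begin{equation}\label{pairing}
\langle v,\xi\rangle=\sum_x\langle w,\xi_x\rangle=\langle w,\hat\xi(0)\rangle\,.
\end{equation}

Next we check that the density of states is that of a single fibre.

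\begin{Lemma}\label{ids}
For every continuous $\varphi$, the limit \eqref{trace} exists and is equal to $\lim_n\tau_{\La_n}(\varphi(H_n))$. The measure $dN_H$ is supported in $[\lambda-2,\lambda+2]$.
\end{Lemma}

\begin{proof}
Let $\nu$ be the spectral measure of $\lambda I-A_\bz$ in the vector $\delta_0$, which is supported in $[\lambda-2,\lambda+2]$. We show that both limits are $\int\varphi\,d\nu$. Since the $H_n$ are uniformly bounded, we may assume that $\varphi$ is a polynomial, say of degree $k$. If $y=(x,j)\in\La_n$ and $k<|j|\leq n-k$, a path of length at most $k$ starting at $y$ neither meets the base nor leaves $\La_n$. Therefore
\[
\langle\delta_y,\varphi(H)\delta_y\rangle=\int\varphi\,d\nu\,,\qquad
\langle\delta_y,\varphi(H_n)\delta_y\rangle=\int\varphi(h-\mu_n)\,d\nu(h)\,.
\]
The other vertices form a fraction $O(1/n)$ of $\La_n$, and their diagonal entries are uniformly bounded.
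\end{proof}

\section{The infinite volume limit in the condensation regime}

\subsection{Finite volume modes}

Let $E_n$ be the projection of $\ell^2(\bz)$ onto $\ell^2(Y_n)$, and put
\[
K_n(\vt):=\big(E_nK(\vt)-\mu_nI\big)\big|_{\ell^2(Y_n)}\,,\qquad
F_n(\vt):=f(K_n(\vt))E_n\,.
\]
The discrete Fourier transform on $X_n$ turns $H_n$ into the direct sum of the $K_n(\vt)$, with $\vt$ in $\Theta_n:=\frac{2\pi}L[-n,n]^d$. Hence
\begin{equation}\label{modes}
\langle\eta,f(H_n)\xi\rangle=\frac1{L^d}\sum_{\vt\in\Theta_n}
\langle\hat\eta_n(\vt),F_n(\vt)\hat\xi_n(\vt)\rangle\,,
\end{equation}
where $\hat\xi_n(\vt):=\sum_{x\in[-n,n]^d}e^{-ix\cdot\vt}\xi_x$. If $\xi\in\cs_1$, the functions $\hat\xi_n$ are bounded by $\|\xi\|_1$ and converge uniformly to the continuous function $\hat\xi$. Restricting Lemma \ref{key} $(ii)$ to $\ell^2(Y_n)$, and using \eqref{bose}, we get
\begin{equation}\label{bound}
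K_n(\vt)\geq\big(\kappa|\vt|^2+|\mu_n|\big)I\,,\qquad
\|F_n(\vt)\|\leq\frac1{\beta(\kappa|\vt|^2+|\mu_n|)}\,.
\end{equation}

\subsection{The nonzero modes}

The half--open cubes of side $2\pi/L$ centered at the points of $\Theta_n$ partition $\bt^d$, and each has measure $L^{-d}$. Let $\vt^{(n)}$ be the center of the cube containing $\vt$. Define the step function $\Phi_n$ by $\Phi_n(\vt):=F_n(\vt^{(n)})$ if $\vt^{(n)}\neq0$, and $\Phi_n(\vt):=0$ otherwise. Then \eqref{modes} reads
\begin{equation}\label{split}
\begin{split}
\langle\eta,f(H_n)\xi\rangle
={}&\int_{\bt^d}\big\langle\hat\eta_n(\vt^{(n)}),\Phi_n(\vt)\hat\xi_n(\vt^{(n)})\big\rangle\,dm(\vt)\\
&+\big\langle\hat\eta_n(0),L^{-d}F_n(0)\hat\xi_n(0)\big\rangle\,.
\end{split}
\end{equation}

\begin{Lemma}\label{nonzero}
For $\vt\neq0$ we have $\|\Phi_n(\vt)\|\leq4/(\beta\kappa|\vt|^2)$, and $\Phi_n(\vt)\to f(K(\vt))$ strongly.
\end{Lemma}

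\begin{proof}
If $\vt^{(n)}\neq0$ then $|\vt|\leq|\vt^{(n)}|+\pi/L\leq2|\vt^{(n)}|$, and the estimate follows from \eqref{bound}. For the same reason the spectra of $K(\vt)$ and of the $K_n(\vt^{(n)})$, $n$ large, lie in a fixed compact interval of $(0,+\infty)$. There $f$ is a uniform limit of polynomials. For a polynomial $p$ we have $p(K_n(\vt^{(n)}))E_n\to p(K(\vt))$ strongly, because $E_n\to I$ strongly and $K(\vt^{(n)})-\mu_nI\to K(\vt)$ in norm.
\end{proof}

\subsection{The zero mode}

Denote by $P_w$ the projection onto $\bc w$.

\begin{Lemma}\label{zero}
If $(|\mu_n|L^d)^{-1}\to c<+\infty$, then $L^{-d}F_n(0)\to\frac c\beta P_w$ strongly.
\end{Lemma}

\begin{proof}
Put $T_n:=|\mu_n|K_n(0)^{-1}E_n$. By \eqref{bound} we have $0\leq T_n\leq E_n$, and by \eqref{bose}
\[
\Big\|L^{-d}F_n(0)-\frac{T_n}{\beta|\mu_n|L^d}\Big\|\leq\frac1{2L^d}\,.
\]
This settles the case $c=0$. For $c>0$ we show that $T_n\to P_w$ strongly. The definition of $K_n(0)$ gives
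\begin{equation}\label{identity}
T_nK(0)E_n=|\mu_n|(E_n-T_n)\,.
\end{equation}
The right hand side tends to zero in norm, and $E_n\to I$ strongly, so $T_nK(0)\phi\to0$ for every $\phi\in\ell^2(\bz)$. Hence the contractions $T_n$ tend strongly to zero on the closure of the range of $K(0)$, which is $w^\perp$. Now apply \eqref{identity} to $w$. Since $K(0)w=0$,
\[
\|E_nw-T_nw\|\leq|\mu_n|^{-1}\|K(0)(E_nw-w)\|=O(L^dq^n)\,.
\]
Therefore $T_nw\to w$.
\end{proof}

\subsection{Conclusion}

The following is \cite[Theorem 10.14]{FGI}, with $\cs_1$ in place of $\cs_0$.

\begin{Thm}\label{main}
Let $d\geq3$, let $H=\|A\|I-A$ be the pure hopping Hamiltonian on $G^d=\bz^d\comb\bz$, and let $v$ be the generalized Perron--Frobenius vector above. Then
\begin{itemize}
\item[$(i)$] $A$ is transient,
\item[$(ii)$] $\cs_0\subset\cs_1\subset\cd(H^{-1/2})$.
\end{itemize}
Suppose moreover that $\mu_n<0$, $\mu_n\to0$, and
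\begin{equation}\label{assumption}
\lim_n\frac1{-\mu_n\vol(X_n)}=c<+\infty\,.
\end{equation}
Then, for all $\beta>0$ and $\xi,\eta\in\cs_1$,
\begin{align}
\lim_n\big\langle\eta,(e^{\beta H_n}-I)^{-1}\xi\big\rangle
&=\big\langle\eta,(e^{\beta H}-I)^{-1}\xi\big\rangle
+\frac c\beta\langle\eta,v\rangle\langle v,\xi\rangle\,,\label{twopoint}\\
\lim_n\tau_{\La_n}\big((e^{\beta H_n}-I)^{-1}\big)
&=\tau\big((e^{\beta H}-I)^{-1}\big)\,.\label{density}
\end{align}
\end{Thm}

\begin{proof}
Since $d\geq3$, the constant $C:=\kappa^{-1}\int_{\bt^d}|\vt|^{-2}dm(\vt)$ is finite. By Lemma \ref{key}, $H$ is injective and, for $\xi\in\cs_1$,
\[
\langle\xi,H^{-1}\xi\rangle=\int_{\bt^d}\langle\hat\xi(\vt),K(\vt)^{-1}\hat\xi(\vt)\rangle\,dm(\vt)\leq C\|\xi\|_1^2\,.
\]
This proves $(ii)$, and hence $(i)$. By \eqref{bose}, it also shows that the form of $f(H)$ is defined and bounded on $\cs_1$.

We pass to the limit in \eqref{split}. By Lemma \ref{nonzero} and dominated convergence, the integral tends to
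\[
\int_{\bt^d}\langle\hat\eta(\vt),f(K(\vt))\hat\xi(\vt)\rangle\,dm(\vt)=\langle\eta,f(H)\xi\rangle\,.
\]
By Lemma \ref{zero} and \eqref{pairing}, the other term tends to $\frac c\beta\langle\eta,v\rangle\langle v,\xi\rangle$. This is \eqref{twopoint}.

Finally, let $\varphi(h):=f(\max\{h,\lambda-2\})$. This function is continuous and agrees with $f$ on the support of $dN_H$, so $\tau_{\La_n}(\varphi(H_n))\to\tau(f(H))$ by Lemma \ref{ids}. The difference $f-\varphi$ lies between $0$ and $f$, and vanishes on $[\lambda-2,+\infty)$. On the hyperplane $\phi(0)=0$ of $\ell^2(Y_n)$ we have $\langle\phi,K_n(\vt)\phi\rangle\geq(\lambda-2)\|\phi\|^2$. Thus $K_n(\vt)$ has at most one eigenvalue below $\lambda-2$, counted with multiplicity. By \eqref{bound} and Lemma \ref{nonzero},
\[
0\leq\tau_{\La_n}\big((f-\varphi)(H_n)\big)
\leq\frac1{L^{d+1}}\sum_{\vt\in\Theta_n}\|F_n(\vt)\|
\leq\frac1{\beta L}\Big(\frac1{|\mu_n|L^d}+4C\Big)\,.
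\]
The right hand side tends to zero by \eqref{assumption}, and \eqref{density} follows.
\end{proof}

\begin{Rem}
The condition $d\geq3$ is sharp, cf.\ \cite[Theorem 10.5]{FGI}. Indeed $\langle w,K(\vt)w\rangle=2w(0)^2\sum_i(1-\cos\vt_i)\leq d|\vt|^2$, so the Cauchy--Schwarz inequality gives
\[
\langle\delta_j,K(\vt)^{-1}\delta_j\rangle\geq\frac{w(j)^2}{d|\vt|^2}\,,\qquad j\in\bz\,,\ \vt\neq0\,.
\]
For $d\leq2$ this is not integrable, hence $A$ is recurrent. By \eqref{bose}, $\langle\delta_j,f(K(\vt))\delta_j\rangle$ is not integrable either. Then \eqref{split}, Lemma \ref{nonzero} and the Fatou Lemma show that $\langle\delta_y,f(H_n)\delta_y\rangle\to+\infty$ at every vertex $y$, whatever the rate at which $\mu_n\to0$.
\end{Rem}

We close with the equilibrium property of the limit states, cf.\ \cite[Proposition 9.5 and Theorem 10.16]{FGI}. Let $d\geq3$, and let $Q(\eta,\xi)$ be the right hand side of \eqref{twopoint}. The algebra $\mathrm{CCR}(\cs_0)$ is generated by unitaries with $W(\xi)W(\eta)=e^{-\frac i2\operatorname{Im}\langle\xi,\eta\rangle}W(\xi+\eta)$, and the positive form $Q$ defines on it the quasi--free state
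\[
\omega(W(\xi)):=\exp\Big(-\tfrac14\|\xi\|^2-\tfrac12Q(\xi,\xi)\Big)\,.
\]
This state is regular. By the Stone--von Neumann theorem, a regular representation of the CCR over a finite dimensional space is a multiple of the Fock one, so $\omega$ is locally normal.

\begin{Prop}
We have $e^{zH}\cs_0\subset\cs_0$ for all $z\in\bc$, and $\omega$ is a $\beta$--KMS state for the automorphisms $\alpha_t(W(\xi)):=W(e^{itH}\xi)$.
\end{Prop}

\begin{proof}
Since $H$ only couples equal or adjacent fibres, it is bounded for each of the norms $\sum_x(1+|x|)^k\|\xi_x\|$, $k\geq0$. So is $e^{zH}$, which proves the first claim. By \eqref{pairing}, $\langle v,e^{zH}\xi\rangle=\langle w,e^{zK(0)}\hat\xi(0)\rangle=\langle v,\xi\rangle$. Hence $Q$ is invariant under $e^{itH}$, and $f(h)e^{\beta h}=f(h)+1$ gives
\[
Q(\eta,e^{\beta H}\xi)=Q(\eta,\xi)+\langle\eta,\xi\rangle\,.
\]
For $\xi,\eta\in\cs_0$, consider the entire function $g(z):=Q(\xi,e^{(\beta+iz)H}\eta)+Q(\eta,e^{-izH}\xi)$. It is bounded on the strip $0\leq\operatorname{Im}z\leq\beta$, by the Cauchy--Schwarz inequality and the invariance of $Q$. The Weyl relations yield
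\begin{align*}
\omega\big(W(\xi)\alpha_t(W(\eta))\big)&=\omega(W(\xi))\,\omega(W(\eta))\,e^{-g(t)/2}\,,\\
\omega\big(\alpha_t(W(\eta))W(\xi)\big)&=\omega(W(\xi))\,\omega(W(\eta))\,e^{-g(t+i\beta)/2}\,.
\end{align*}
This is the KMS condition for Weyl operators. It extends to $\mathrm{CCR}(\cs_0)$ by linearity, density and the maximum principle on the strip.
\end{proof}

\end{document}
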